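\documentclass[oneside,12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F_w}
\newcommand{\cH}{\mathcal H_w}
\newcommand{\cW}{\mathcal W}
\newcommand{\tA}{\mathtt A}
\newcommand{\tL}{\mathtt L}
\newcommand{\tS}{\mathtt S}
\newcommand{\wt}{\widetilde}
\newcommand{\bounds}{\mathtt{Bounds}}

\title{\textbf{Maxwell-Lorentz Dynamics of Rigid Charges\\ from a Single Contraction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
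\maketitle

\begin{abstract}
We give a short proof of the theorem of Bauer, Deckert and D\"urr that rigid
charges, with or without self-interaction, have a unique global dynamics when
their fields lie in a weighted $L^2$ space. The momentum path is the only
unknown. One estimate, valid for all continuous paths on time intervals of any
length, gives existence, uniqueness and Lipschitz dependence on the data. No
local theory, continuation argument or conservation law is needed. The proof
also admits exponential weights.
\end{abstract}

\section{Introduction}

Our subject is the initial value problem for $N$ rigid, extended charges
coupled to the Maxwell field. Following Bauer, Deckert and D\"urr \cite{BDD},
we distinguish two theories. In $\text{ML}_\varrho$, Maxwell-Lorentz
electrodynamics with charge distribution $\varrho$, every charge responds to the
total field. In $\text{ML-SI}_\varrho$ the self-interaction is removed, so that
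a charge responds only to the fields of the others. The second theory is the
basis of the approach to Wheeler-Feynman electrodynamics in \cite{BDDWF}.
There one needs the fields of charges that have been accelerated forever. Such
fields may decay as slowly as $|\vect x|^{-1}$ and have infinite energy.

The main theorem of \cite{BDD} provides global dynamics for both theories, for
masses of either sign and fields in a weighted space $L^2_w$. Its proof
constructs the free evolution from the Hille-Yosida theorem, by a study of the
resolvent that rests on density results for weighted Sobolev spaces. It then
estimates the nonlinearity in the graph norms of all powers of the Maxwell
operator, finds local solutions in these norms, and continues them with an a
priori bound.

We prove the theorem without these steps. The weight changes the Maxwell
operator only by a bounded term, which settles the linear problem. For the
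coupled problem, prescribe an \emph{arbitrary} continuous momentum path and
compute from it the positions, then the fields, and then a new momentum path.
However large the prescribed momenta are, the velocities stay below the speed
of light. Positions and velocities therefore remain in one compact,
finite-dimensional set. The sources of the fields and the coefficients of the
Lorentz force are smooth functions on this set. Hence the map from old to new
momenta is \emph{globally} Lipschitz, and in a suitable norm it is a contraction
on the whole space of paths. Beyond elementary calculus in Banach spaces, the
argument uses Plancherel's theorem, Banach's fixed point theorem and
Gr\"onwall's lemma.

For one charge and square integrable fields, global existence is due to Komech
and Spohn \cite{KS}, see also \cite{Spohn}, and to Bauer and D\"urr \cite{BD}.
Both construct local solutions and continue them, by energy conservation in
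\cite{KS} and by a Gr\"onwall bound in \cite{BD}. Falconi \cite{Falconi} treats
the non-relativistic model in Sobolev spaces, also by continuation. The devices
we combine have all been used before. The elimination of the fields in favor of
the trajectories appears in \cite{KS} and, for regularized Vlasov-Maxwell
dynamics, in \cite{Golse}. The exponentially weighted supremum norm is
Bielecki's \cite{Bielecki}. Closest in method is the work of Elskens, Kiessling
and Ricci \cite{EKR} on a scalar wave field of finite energy. They bound the
field for arbitrary subluminal trajectories and use such a norm for a fixed
point argument in the matter and field variables together. Conjugation by a
weight is familiar from \cite{CT}, and the bounded perturbation theorem is due to
Phillips \cite{Phillips}. Our arguments for the growth bound and the constraints
are essentially those of \cite{BDD}, where the speed limit also serves to
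confine the positions.

\section{Our Results}

Fix masses $m_i\in\R\setminus\{0\}$, charge distributions
$\varrho_i\in\cC^\infty_c(\R^3,\R)$ and couplings $e_{ij}\in\R$ for
$1\leq i,j\leq N$. Charge $i$ has position $\vect q_{i,t}$, momentum
$\vect p_{i,t}$ and fields $\vect E_{i,t},\vect B_{i,t}:\R^3\to\R^3$. With
$\vect v_i(\vect p):=\operatorname{sign}(m_i)\,\vect p/\sqrt{m_i^2+|\vect p|^2}$,
the equations of motion are
\begin{equation}\label{eq:ML}
\begin{aligned}
 \partial_t\vect q_{i,t}&=\vect v_i(\vect p_{i,t}),\\
 \partial_t\vect p_{i,t}&=\sum_{j=1}^N e_{ij}\int d^3x\;
   \varrho_i(\vect x-\vect q_{i,t})
   \big[\vect E_{j,t}(\vect x)+\vect v_i(\vect p_{i,t})\wedge\vect B_{j,t}(\vect x)\big],\\
 \partial_t\vect E_{i,t}&=\nabla\wedge\vect B_{i,t}
   -4\pi\vect v_i(\vect p_{i,t})\varrho_i(\cdot-\vect q_{i,t}),\\
 \partial_t\vect B_{i,t}&=-\nabla\wedge\vect E_{i,t},
\end{aligned}
\end{equation}
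and the Maxwell constraints are
\begin{equation}\label{eq:constraints}
 \nabla\cdot\vect E_{i,t}=4\pi\varrho_i(\cdot-\vect q_{i,t}),\qquad
 \nabla\cdot\vect B_{i,t}=0.
\end{equation}
Spatial derivatives are distributional. The choice $e_{ij}=1$ is
$\text{ML}_\varrho$, and $e_{ij}=1-\delta_{ij}$ is $\text{ML-SI}_\varrho$.

\begin{definition}[Weights]
Let $\cW_{\exp}$ be the set of smooth functions $w:\R^3\to(0,\infty)$ for which
$\vect b:=\nabla\log\sqrt w$ is bounded, and put $\gamma:=\sup|\vect b|$. We
write $L^2_w$ for the $L^2$ space of the measure $w\,d^3x$, and $H^l_w$ for the
space with norm $(\sum_{|\alpha|\leq l}\|D^\alpha f\|_{L^2_w}^2)^{1/2}$, for
scalar and vector valued functions alike.
\end{definition}

Integration of $\vect b$ along a segment gives
\begin{equation}\label{eq:weight}
 w(\vect x+\vect y)^{\pm1/2}\leq e^{\gamma|\vect y|}\,w(\vect x)^{\pm1/2}.
\end{equation}
The class $\cW^1$ of \cite{BDD} consists of those $w\in\cW_{\exp}$ which also
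satisfy $w(\vect x+\vect y)\leq(1+C|\vect y|)^Pw(\vect x)$ for some $C,P$. We do
not need this further condition.

\begin{definition}[Phase Space and Maxwell Operator]
Let $\cF:=L^2_w(\R^3,\R^3)^{2N}$, with elements
$F=(\vect E_i,\vect B_i)_{1\leq i\leq N}$. The phase space is the Hilbert sum
$\cH:=\R^{3N}\oplus\R^{3N}\oplus\cF$, with elements $\varphi=(q,p,F)$. Set
\[
 \tA F:=(\nabla\wedge\vect B_i,-\nabla\wedge\vect E_i)_{1\leq i\leq N},
 \qquad A\varphi:=(0,0,\tA F).
\]
For $n\geq0$ let $\cD^n:=\{F\mid\tA^kF\in\cF\text{ for }0\leq k\leq n\}$, with
norm $\sum_{k=0}^n\|\tA^kF\|_{\cF}$, and let
$D_w(A^n):=\R^{3N}\oplus\R^{3N}\oplus\cD^n$.
\end{definition}

These spaces are complete, since convergence in $L^2_w$ implies convergence of
distributions. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for the
norms of $\cF$ and $\cH$ and for operator norms.

\begin{definition}[Source and Force]
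For positions $q\in\R^{3N}$ and velocities $u\in\R^{3N}$ set
\begin{align*}
 \tS(q,u)&:=\big(-4\pi\vect u_i\,\varrho_i(\cdot-\vect q_i),\,0\big)_{1\leq i\leq N},\\
 \tL(q,u)F&:=\Big(\sum_{j=1}^Ne_{ij}\int d^3x\;\varrho_i(\vect x-\vect q_i)
   \big[\vect E_j(\vect x)+\vect u_i\wedge\vect B_j(\vect x)\big]\Big)_{1\leq i\leq N}.
\end{align*}
With $v(p):=(\vect v_i(\vect p_i))_{1\leq i\leq N}$, let
$J(q,p,F):=\big(v(p),\,\tL(q,v(p))F,\,\tS(q,v(p))\big)$.
\end{definition}

Then (\ref{eq:ML}) reads
\begin{equation}\label{eq:dyn}
 \dot\varphi_t=A\varphi_t+J(\varphi_t).
\end{equation}
A \emph{solution} on an interval $\Lambda$ is a map in $\cC^1(\Lambda,\cH)$ that
takes values in $D_w(A)$ and satisfies (\ref{eq:dyn}). As in \cite{BDD},
$C\in\bounds$ means that $C$ is continuous and non-decreasing in each argument.
All constants may depend on $w$, $N$, $m_i$ and $e_{ij}$. The main theorem is:

\begin{theorem}[Global Existence and Uniqueness]\label{thm:main}
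Let $w\in\cW_{\exp}$, $n\geq1$ and $\varphi^0=(q^0,p^0,F^0)\in D_w(A^n)$.
\begin{enumerate}[(i)]
\item \emph{(global existence)} There is a solution
$\varphi\in\cC^n(\R,\cH)$ with $\varphi_0=\varphi^0$. It belongs to
$\cC^k(\R,D_w(A^{n-k}))$ for $0\leq k\leq n$.

\item \emph{(uniqueness and growth)} A solution on an interval $\Lambda$ that
agrees with $\varphi$ at one time agrees with it on all of $\Lambda$. For given
$\varrho_i$ there is a $C_1\in\bounds$ such that any two solutions on $[-T,T]$
satisfy, for every $t_0\in[-T,T]$,
\begin{equation}\label{eq:lipschitz}
 \sup_{|t|\leq T}\|\varphi_t-\wt\varphi_t\|
 \leq C_1\big(T,\|\varphi_{t_0}\|,\|\wt\varphi_{t_0}\|\big)\,
 \|\varphi_{t_0}-\wt\varphi_{t_0}\|.
\end{equation}
There is a $C_2\in\bounds$, the same for all $\varrho_i$ and $\varphi^0$, such that
\begin{equation}\label{eq:growth}
 \sup_{|t|\leq T}\|\varphi_t\|\leq
 C_2\big(T,|q^0|,\|w^{-1/2}\varrho_i\|_{L^2},\|\varrho_i\|_{L^2_w};\,1\leq i\leq N\big)\,
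 \|\varphi^0\|.
\end{equation}

\item \emph{(constraints)} If (\ref{eq:constraints}) holds at one time, it holds
at all times.
\end{enumerate}
\end{theorem}

For completeness we also derive the accompanying regularity result.

\begin{theorem}[Regularity]\label{thm:reg}
Suppose that the solution in Theorem \ref{thm:main} obeys
(\ref{eq:constraints}), and let $\vect f_t$ be any of the fields
$\vect E_{i,t},\vect B_{i,t}$.
\begin{enumerate}[(i)]
\item The map $t\mapsto\vect f_t$ is in $\cC^k(\R,H^{n-k}_w)$ for
$0\leq k\leq n$. In particular $\vect f_t\in H^n_w$, and
$\triangle^l\vect f_t\in L^2_w$ for $2l\leq n$.
\item If $n\geq2$, then $(t,\vect x)\mapsto\vect f_t(\vect x)$ has a
representative in $\cC^{n-2}(\R^4,\R^3)$.
\item For $2\leq k\leq n$ there is a constant $C$, depending only on $k$ and
$\gamma$, with
\[
 \sup_{\vect x\in\R^3}\sqrt{w(\vect x)}\sum_{|\alpha|\leq k-2}
 |D^\alpha\vect f_t(\vect x)|\leq C\|\vect f_t\|_{H^k_w}.
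\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:main} contains \cite[Theorem 2.5]{BDD}. There the constant in
(\ref{eq:growth}) is chosen after $\varphi^0$ is fixed. Its dependence on
$\|\varphi^0\|$ is not displayed in the statement but appears in the proof. Ours
depends on the data only through $|q^0|\leq\|\varphi^0\|$.
Theorem \ref{thm:reg} is \cite[Theorem 2.6]{BDD}, extended to odd $n$ and to
$\cW_{\exp}$, with two corrections. We assume the constraints, which the proof
in \cite{BDD} also uses, and in (iii) we have inserted the factor $\sqrt w$ and
replaced $|\alpha|\leq k$ by $|\alpha|\leq k-2$. Section \ref{sec:sharp} shows
that the dependence on $q^0$ and both corrections are necessary.
\end{remark}

Section \ref{sec:linear} solves the Maxwell equations for a given source. The
two theorems are proved in Sections \ref{sec:main} and \ref{sec:reg}.

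\subsection{The Maxwell Equations in Weighted Spaces}\label{sec:linear}

\begin{lemma}[Fields of a Given Source]\label{lem:linear}
There is a strongly continuous group $(W_t)_{t\in\R}$ on $\cF$ with
$\|W_t\|\leq e^{\gamma|t|}$ and the following property. Let $I\ni0$ be an
interval, $n\geq1$, $F^0\in\cD^n$ and $g\in\cC(I,\cD^n)$. Then
$\dot F_t=\tA F_t+g_t$, $F_0=F^0$, has exactly one $\cD^1$ valued solution in
$\cC^1(I,\cF)$. It lies in $\cC(I,\cD^n)$ and is given by
\begin{equation}\label{eq:duhamel}
 F_t=W_tF^0+\int_0^tW_{t-s}\,g_s\,ds.
\end{equation}
\end{lemma}

\begin{proof}
On unweighted $L^2$ the Fourier transform turns $\tA$ into multiplication by a
skew-Hermitian matrix $a(\vect k)=\overline{a(-\vect k)}$. The multipliers
$e^{ta(\vect k)}$ thus form a strongly continuous group of isometries of the
real fields, with generator $\tA$ on $\{G\in L^2\mid\tA G\in L^2\}$.

The map $F\mapsto G=\sqrt wF$ is an isometry of $\cF$ onto $L^2$, and by the
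product rule
\[
 \sqrt w\,\tA F=(\tA+M)G,\qquad
 M(\vect E_i,\vect B_i)_i:=(-\vect b\wedge\vect B_i,\,\vect b\wedge\vect E_i)_i,
 \qquad\|M\|\leq\gamma.
\]
In particular, $F\in\cD^1$ if and only if $G,\tA G\in L^2$. By Lemma
\ref{lem:perturb}, $\tA+M$ on this domain generates a group $V_t$ with
$\|V_t\|\leq e^{\gamma|t|}$. So $W_t:=w^{-1/2}V_tw^{1/2}$ obeys the same bound
and has generator $\tA$ on $\cD^1$.

A group commutes with its generator, so $W_t$ is also a strongly continuous
group on $\cD^n$. Hence (\ref{eq:duhamel}), written as
$F_t=W_t(F^0+\int_0^tW_{-s}g_s\,ds)$, is continuous in $\cD^n$, and
differentiation in $\cF$ shows that it is a solution. Conversely, every $\cD^1$
valued solution satisfies $\frac{d}{dt}(W_{-t}F_t)=W_{-t}g_t$, which integrates
to (\ref{eq:duhamel}).
\end{proof}

\subsection{Proof of Global Existence and Uniqueness}\label{sec:main}

The velocity map $v$ is smooth, and the derivative of $\vect v_i$ has norm
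$(m_i^2+|\vect p|^2)^{-1/2}$. With $\mu:=\max_i|m_i|^{-1}$ we therefore have
\begin{equation}\label{eq:v}
 v(0)=0,\qquad |v(p)|\leq\sqrt N,\qquad |v(p)-v(\wt p)|\leq\mu|p-\wt p|.
\end{equation}

\begin{lemma}[Smoothness of the Coupling]\label{lem:smooth}
For every $l\geq0$ the maps $\tS:\R^{6N}\to\cD^l$ and $J:\cH\to D_w(A^l)$ are
smooth. The map $\tL$ is smooth from $\R^{6N}$ to the bounded operators
$\cF\to\R^{3N}$.
\end{lemma}

\begin{proof}
By Taylor's formula, $\vect q\mapsto\varrho_i(\cdot-\vect q)$ is smooth with
respect to every $\cC^l$ norm. For bounded $\vect q$ the supports lie in a fixed
compact set, where $w$ and $1/w$ are bounded. So this map is smooth into $H^l_w$
and into $L^2_{1/w}$. The first fact gives the claim for $\tS$, which is linear
in $u$. The second gives the claim for $\tL$, which is affine in $u$, because
$|\int fh\,d^3x|\leq\|f\|_{L^2_{1/w}}\|h\|_{L^2_w}$. The claim for $J$ follows by
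composition.
\end{proof}

Let $I\subseteq[-T,T]$ be a compact interval containing $0$, and let
$X:=\cC(I,\R^{3N})$. Given $\varphi^0\in D_w(A)$ and a trial momentum path
$\xi\in X$, put $u_t:=v(\xi_t)$ and define, in this order,
\begin{equation}\label{eq:Phi}
\begin{aligned}
 q_t&:=q^0+\int_0^tu_s\,ds,\\
 F_t&:=W_tF^0+\int_0^tW_{t-s}\,\tS(q_s,u_s)\,ds,\\
 p_t&:=p^0+\int_0^t\tL(q_s,u_s)F_s\,ds.
\end{aligned}
\end{equation}
We write $\Phi[\varphi^0,\xi]_t:=(q_t,p_t,F_t)$. By Lemmas \ref{lem:linear} and
\ref{lem:smooth}, \emph{the solutions on $I$ with initial value $\varphi^0$ are
exactly the paths $\Phi[\varphi^0,\xi]$ for which $p=\xi$}. Moreover, these
paths are continuous in $D_w(A^n)$ if $\varphi^0\in D_w(A^n)$.

\begin{lemma}[Global Lipschitz Estimate]\label{lem:key}
There is a $K=K(T,R)\geq1$ in $\bounds$ such that, for initial values
$\varphi^0,\wt\varphi^0\in D_w(A)$ with $\|\varphi^0\|,\|\wt\varphi^0\|\leq R$,
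for all $\xi,\wt\xi\in X$ and all $t\in I$,
\begin{equation}\label{eq:key}
 \big\|\Phi[\varphi^0,\xi]_t-\Phi[\wt\varphi^0,\wt\xi]_t\big\|\leq K\delta(t),
 \qquad
 \delta(t):=\|\varphi^0-\wt\varphi^0\|+\Big|\int_0^t|\xi_s-\wt\xi_s|\,ds\Big|.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:v}), whatever $\xi$ is, $(q_t,u_t)$ stays in the compact convex set
\[
 Z:=\big\{(q,u)\;\big|\;|q|\leq R+\sqrt N\,T,\ |u|\leq\sqrt N\big\}.
\]
Let $c$ be the largest of $\mu$, $e^{\gamma T}$ and the maxima over $Z$ of the
norms of $\tS$, $\tL$ and their first derivatives. As a function of $(T,R)$ it is
in $\bounds$, and $\tS,\tL$ are $c$-Lipschitz on $Z$. We write $\lesssim$ for an
inequality up to a factor that is a polynomial in $c,T,R$ with non-negative
coefficients. The second line of (\ref{eq:Phi}) gives
\begin{equation}\label{eq:Fbound}
 \|F_t\|\leq cR+c^2T\qquad\text{for every }\xi\in X.
\end{equation}

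Let $t\geq0$; negative times are treated in the same way. Note that $\delta$ is
non-decreasing on $[0,t]$. By (\ref{eq:v}) we have
$\int_0^t|u_s-\wt u_s|\,ds\lesssim\delta(t)$, and hence
$|q_t-\wt q_t|\lesssim\delta(t)$. So $d_s:=|q_s-\wt q_s|+|u_s-\wt u_s|$
satisfies $\int_0^td_s\,ds\lesssim\delta(t)$. The remaining two lines of
(\ref{eq:Phi}) now give, one after the other,
\begin{align*}
 \|F_t-\wt F_t\|&\leq c\|F^0-\wt F^0\|+c^2\int_0^td_s\,ds\lesssim\delta(t),\\
 |p_t-\wt p_t|&\leq|p^0-\wt p^0|
   +c\int_0^t\big(d_s\|F_s\|+\|F_s-\wt F_s\|\big)\,ds\lesssim\delta(t),
\end{align*}
where the last step uses (\ref{eq:Fbound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For continuous paths on $I$ we use the norm
$\|f\|_*:=\sup_{t\in I}e^{-2K|t|}\|f_t\|$, which makes $X$ a Banach space. Since
$K|\int_0^te^{2K|s|}ds|\leq\frac12e^{2K|t|}$, estimate (\ref{eq:key}) implies
\begin{equation}\label{eq:contraction}
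 \big\|\Phi[\varphi^0,\xi]-\Phi[\wt\varphi^0,\wt\xi]\big\|_*
 \leq K\|\varphi^0-\wt\varphi^0\|+\tfrac12\|\xi-\wt\xi\|_*.
\end{equation}

Assertion (i): For $\wt\varphi^0=\varphi^0$, (\ref{eq:contraction}) shows that
$\xi\mapsto p$ is a contraction on all of $X$. So there is exactly one solution
on $I$ with initial value $\varphi^0$. As $I$ is arbitrary, these solutions are
the restrictions of one solution $\varphi\in\cC(\R,D_w(A^n))$.

Suppose that $\varphi\in\cC^k(\R,D_w(A^{n-k}))$ for some $k<n$. Then
$A\varphi+J(\varphi)$ is in $\cC^k(\R,D_w(A^{n-k-1}))$ by Lemma
\ref{lem:smooth}. Integrating (\ref{eq:dyn}), we find
$\varphi\in\cC^{k+1}(\R,D_w(A^{n-k-1}))$. Induction on $k$ proves (i).

Assertion (ii): Equation (\ref{eq:dyn}) is autonomous, so the uniqueness just
shown holds for any initial time and any compact interval containing it, and
hence on $\Lambda$. For (\ref{eq:lipschitz}), shift $t_0$ to $0$. The time
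interval then lies in $[-2T,2T]$, so we take $K=K(2T,R)$ with
$R=\|\varphi_{t_0}\|+\|\wt\varphi_{t_0}\|$. Insert the momenta of the two
solutions for $\xi,\wt\xi$ in (\ref{eq:contraction}). The last term is at most
half the left-hand side, and (\ref{eq:lipschitz}) follows with $C_1=2Ke^{4KT}$.

For (\ref{eq:growth}), note that
$\|\varrho_i(\cdot-\vect q)\|_{L^2_{w^{\pm1}}}\leq
e^{\gamma|\vect q|}\|\varrho_i\|_{L^2_{w^{\pm1}}}$ by (\ref{eq:weight}). With
\[
 \kappa:=4\pi\sum_i\|\varrho_i\|_{L^2_w}+\sum_{i,j}|e_{ij}|\,\|w^{-1/2}\varrho_i\|_{L^2}
\]
this gives $\|\tS(q,u)\|\leq\kappa e^{\gamma|q|}|u|$ and
$\|\tL(q,u)\|\leq\kappa e^{\gamma|q|}(1+|u|)$. By (\ref{eq:v}), for $|s|\leq T$,
\[
 \|J(\varphi_s)\|\leq\lambda\|\varphi_s\|,\qquad
 \lambda:=\mu+(1+\sqrt N+\mu)\,\kappa\,e^{\gamma(|q^0|+\sqrt NT)}.
\]
If we let $W_t$ act as the identity on $(q,p)$, then (\ref{eq:Phi}) reads
$\varphi_t=W_t\varphi^0+\int_0^tW_{t-s}J(\varphi_s)\,ds$. Gr\"onwall's lemma,
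applied to $e^{-\gamma|t|}\|\varphi_t\|$, yields (\ref{eq:growth}) with
$C_2=e^{(\gamma+\lambda)T}$.

Assertion (iii): A curl has no divergence. After pairing with any test
function, (\ref{eq:ML}) therefore gives $\partial_t\nabla\cdot\vect B_{i,t}=0$
and
\[
 \partial_t\big(\nabla\cdot\vect E_{i,t}-4\pi\varrho_i(\cdot-\vect q_{i,t})\big)
 =4\pi\big(\dot{\vect q}_{i,t}-\vect v_i(\vect p_{i,t})\big)\cdot
 \nabla\varrho_i(\cdot-\vect q_{i,t})=0.\qedhere
\]
\end{proof}

\subsection{Proof of Regularity}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Assertion (i): For any vector field $\vect f$ and any $l\geq0$,
\begin{equation}\label{eq:divcurl}
 \|\vect f\|_{H^{l+1}_w}\leq C\big(\|\vect f\|_{H^l_w}
 +\|\nabla\wedge\vect f\|_{H^l_w}+\|\nabla\cdot\vect f\|_{H^l_w}\big)
\end{equation}
whenever the right-hand side is finite. Indeed, let $l=0$ and
$\vect h:=\sqrt w\,\vect f$. Then
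$\partial_j\vect h=\sqrt w\,\partial_j\vect f+b_j\vect h$, so the right-hand
side controls $\vect h$, its curl and its divergence in $L^2$. By the identity
$|\vect k|^2|\widehat{\vect h}|^2
=|\vect k\wedge\widehat{\vect h}|^2+|\vect k\cdot\widehat{\vect h}|^2$
it controls every $\partial_j\vect h$, and hence every
$\sqrt w\,\partial_j\vect f$. For $l>0$ apply this case to $D^\alpha\vect f$,
$|\alpha|\leq l$.

Let $\nabla\cdot F$ denote the list of the divergences of the $2N$ fields in $F$.
We claim that
\begin{equation}\label{eq:elliptic}
 \|F\|_{H^l_w}\leq C\big(\|F\|_{\cD^l}+\|\nabla\cdot F\|_{H^l_w}\big).
\end{equation}
This is trivial for $l=0$. To pass from $l$ to $l+1$, apply (\ref{eq:elliptic})
to $F$ and to the divergence-free $\tA F$, and insert both bounds in
(\ref{eq:divcurl}).

By Theorem \ref{thm:main}(i), the constraints and the proof of Lemma
\ref{lem:smooth}, the map $t\mapsto(F_t,\nabla\cdot F_t)$ is $\cC^k$ into
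$\cD^{n-k}\oplus H^{n-k}_w$. Its values lie in the graph of the divergence, a
closed subspace which by (\ref{eq:elliptic}) embeds continuously in
$H^{n-k}_w$. This proves (i).

Assertions (ii) and (iii): By Sobolev's embedding theorem, an $H^2$ function on
a unit ball of $\R^3$ is continuous and bounded by a constant times its $H^2$
norm. On the unit ball around $\vect x$ we have
$\sqrt{w(\vect x)}\leq e^\gamma\sqrt w$. Thus
$\sup\sqrt w\,|\vect f|\leq C\|\vect f\|_{H^2_w}$, and applying this to
$D^\alpha\vect f_t$ gives (iii). Together with (i), it also shows that
$t\mapsto\vect f_t$ is $\cC^k$ with values in $\cC^{n-2-k}$ of any closed ball,
for $0\leq k\leq n-2$. So all space-time derivatives up to order $n-2$ exist and
are jointly continuous, which is (ii).
\end{proof}

\section{Sharpness of the Statements}\label{sec:sharp}

The following examples justify Remark \ref{rem:compare}. They are not used in
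the proofs, and all their weights are admitted in \cite{BDD}.

The constant in (\ref{eq:growth}) cannot in general be independent of $q^0$.
Let $N=1$, $\varrho_1\neq0$ and $w=(1+|\vect x|^2)^2$, and take the solution with
initial value $(0,p^0,0)$, $p^0\neq0$. Since $\dot F_0\neq0$, there is a $T>0$
with $F_T\neq0$. The translate of this solution by $\vect a\in\R^3$ is again a
solution. Its initial norm is at most $|\vect a|+|p^0|$, whereas
$\|F_T(\cdot-\vect a)\|\geq c|\vect a|^2$ for some $c>0$ and all large
$|\vect a|$.

Theorem \ref{thm:reg} fails without the constraints. Take $\vect B^0_i=0$ and
$\vect E^0_i=\nabla f$ with a compactly supported $f\in H^1\setminus H^2$. Then
$A\varphi^0=0$, so $\varphi^0\in D_w(A^n)$ for all $n$, but
$\vect E^0_i\notin H^1_w$ and $\triangle\vect E^0_i\notin L^2_w$.

Finally, Theorem \ref{thm:reg}(iii) needs both the weight and the loss of two
derivatives. For $w=(1+|\vect x|^2)^{-3}$, the divergence-free field
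$\vect B^0=(x_2,0,0)$ is in every $H^k_w$ but is unbounded. For $w=1$, let
$\chi\in\cC^\infty_c$ equal $1$ near the origin and let
$\vect B^0=\nabla\wedge(\chi|\vect x|^{k-1/4},0,0)$. This field is
divergence-free and in $H^k$, but some derivative of order $k-1$ is unbounded.

\appendix
\section{An Abstract Perturbation Lemma}

We include the proof of the classical fact \cite{Phillips} used in Lemma
\ref{lem:linear}. Recall that the generator of a strongly continuous group
$(U_t)_{t\in\R}$ is $Qf:=\lim_{t\to0}(U_tf-f)/t$, with domain $D(Q)$ the set of
those $f$ for which the limit exists.

\begin{lemma}[Bounded Perturbation]\label{lem:perturb}
Let $Q$ generate a strongly continuous group $(U_t)_{t\in\R}$ of isometries of a
Banach space, and let $M$ be a bounded operator. Then $Q+M$ on $D(Q)$ generates
a strongly continuous group $(V_t)_{t\in\R}$ with $\|V_t\|\leq e^{\|M\||t|}$.
\end{lemma}

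\begin{proof}
Iteration of $V_tf=U_tf+\int_0^tU_{t-s}MV_sf\,ds$ gives a series whose $k$-th
term is bounded by $(\|M\||t|)^k\|f\|/k!$. Its sum is a continuous solution with
the stated bound, and by Gr\"onwall's lemma it is the only one. Splitting the
integral at $r$ shows that $t\mapsto V_{t+r}f$ solves the same equation with
$V_rf$ in place of $f$, so $V_{t+r}=V_tV_r$. Finally, $(V_tf-U_tf)/t\to Mf$ as
$t\to0$ for every $f$, which identifies the generator and its domain.
\end{proof}

\end{document}
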